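\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T_d^3}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Vs}{\bar V_N^{\mathrm{sed}}}
\newcommand{\VSt}{V_r^{\mathrm{St}}}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Hindered Settling\\ for Well-Separated Suspensions}
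\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hillairet and H\"ofer determined the mean sedimentation velocity of $N$
well-separated rigid spheres of radius $rN^{-1/3}$ in a container filled with a
Stokes fluid. We give a short proof of their two main theorems. It combines
Pythagoras' theorem in the energy space with a pointwise bound on an explicit
whole-space flow, and it needs no regularity theory for the Stokes equations.
It also reduces the error in their expansion from $O(r^{1-\delta})$ to $O(r^3)$.
\end{abstract}

\section{Introduction}

A sphere of radius $R$, pulled by a force $F$ through an unbounded fluid of unit
viscosity, moves with the Stokes speed $|F|/(6\pi R)$. The flow it creates decays
only like the inverse of the distance. The mean speed of a cloud of spheres
therefore depends on their arrangement, and one distinguishes three regimes.
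\begin{itemize}[leftmargin=3.2em]
\item[(Dil)] In a very dilute cloud the interactions are negligible \cite{JO04}.
\item[(MF)] A denser cloud whose density varies horizontally drives a macroscopic
flow and falls much faster than one sphere \cite{Hof18,Mec19}.
\item[(HS)] The weight of a horizontally homogeneous cloud is balanced by the
pressure, and settling is hindered. At volume fraction $\phi$, the relative
correction has order $\phi^{1/3}$ for a lattice \cite{Has59} and order $\phi$ for
a well-mixed random suspension \cite{Bat72}.
\end{itemize}

The random case of (HS) has been made rigorous by Duerinckx and Gloria
\cite{DG22,DG26}. Deterministic well-separated configurations in a container were
treated by Hillairet and H\"ofer \cite{HH24}, and we know of no other proof of
their results. They split the velocity into a whole-space flow, a wall correction,
a flow driven by the density defect and a rigidity correction. These fields are
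controlled by estimates in the duals of $W^{1,p}$ and $W^{2,p}$, an $L^p$ bootstrap
for the Stokes system up to the wall, sums over near and distant pairs, and
pointwise bounds outside the cloud.

We keep from \cite{HH24} the energy identity, the whole-space and defect flows, and
the idea of screening each particle by a cube so that its flow decays faster. The
rest is replaced by three observations.
\begin{itemize}
\item The rescaled fluid velocity is an orthogonal projection, and the
sedimentation velocity is its squared norm. Wall and rigidity together thus
contribute a single \emph{squared} distance, which we bound by a trial field.
\item The gradient of the rescaled whole-space flow is a sum of disjointly
supported Stokes profiles, up to an error bounded in $L^1\cap L^\infty$. This gives
at once its energy, its size in the particles, and an $L^1$ bound independent of
the radius.
\item Only the energy estimate is needed for the defect flow. Its interaction with
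the whole-space flow is controlled by the $L^1$ bound. Its energy in the particles
is computed from the weak-$*$ limit of their indicator function.
\end{itemize}
The description of rigid particles by projections is due to Luke \cite{Luk89}, see
also \cite{Hof21}. That trial fields give the dissipation up to a quadratic error
is the classical variational principle, used for instance in \cite{RP69}.

\subsection{Setting}

We write $\eps=N^{-1/3}$ and let $N\to\infty$, possibly along a subsequence of the
integers. The container is a domain $\Omega\subset\R^3$ of class $C^2$, and
\begin{equation}\label{H0}\tag{H0}
\Omega\text{ lies in an infinite circular cylinder.}
\end{equation}
The particles are the balls $B_i=B(X_i,r\eps)$, $1\le i\le N$, with $r>0$ fixed.
Their closures are disjoint and contained in $\Omega$, and their centers stay in a
bounded set independent of $N$. We assume that, for constants $c,C_0>0$ and a
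bounded probability density $n$ on $\Omega$,
\begin{gather}
|X_i-X_j|\ge c\eps\quad(i\ne j),\qquad \dist(X_i,\partial\Omega)\ge c\eps,
\label{H1}\tag{H1}\\
\mathcal W_\infty(\rho_N,n)\le C_0\eps,\qquad
\text{where }\rho_N=\frac1N\sum_i\delta_{X_i}.\label{H2}\tag{H2}
\end{gather}
Here $\mathcal W_\infty$ is the infinite Wasserstein distance.

Let $\cH$ be the Hilbert space of divergence-free fields $w\in L^6(\R^3)$ with
$\nabla w\in L^2(\R^3)$. Its scalar product is $(v,w)=\int\nabla v:\nabla w$ and
its norm is denoted by $\|\cdot\|$. Extending functions on $\Omega$ by zero, we set
\[
\cH_\Omega=\{w\in H^1_0(\Omega):\dv w=0\},\qquad
\cH_N=\{w\in\cH_\Omega: w\text{ is a rigid motion in each }B_i\}.
\]
These are closed subspaces of $\cH$, since \eqref{H0} gives Poincar\'e's inequality
in $H^1_0(\Omega)$. Each particle is torque-free and subject to the force
$\eps e_3$. As in \cite{HH24}, the resulting Stokes flow is the unique
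$u_N\in\cH_N$ with
\begin{equation}\label{weak}
(u_N,w)=\eps\sum_i e_3\cdot w(X_i)\qquad\text{for all }w\in\cH_N.
\end{equation}
The particle velocities are $V_i=u_N(X_i)$. The mean velocity, the sedimentation
velocity and the Stokes speed are
\[
\bar V_N=\frac1N\sum_iV_i,\qquad \Vs=\bar V_N\cdot e_3,\qquad \VSt=\frac1{6\pi r}.
\]
The choice $w=u_N$ in \eqref{weak} gives the energy identity
\begin{equation}\label{energy}
\Vs=\|\eps u_N\|^2.
\end{equation}
The regime (HS) corresponds to the condition
\begin{equation}\label{Hom}\tag{Hom}
ne_3\text{ is a gradient in }\Omega.
\end{equation}

\subsection{Main results}

The first theorem gives the order of magnitude of the mean velocity.

\begin{thm}\label{th:scaling}
Assume \eqref{H0}--\eqref{H2}. The following holds with a constant $C$ depending
only on $c$ and $C_0$.
\begin{enumerate}[(i)]
\item We have $\limsup_{N}N^{-2/3}|\bar V_N|\le C$. If \eqref{Hom} fails and
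$2\lambda r\le c$ for some $\lambda>1$, then
\begin{equation}\label{lower}
\liminf_{N\to\infty}N^{-2/3}\,\Vs\ge\gamma,
\end{equation}
where $\gamma>0$ depends only on $\Omega$, $n$ and $\lambda$.
\item If \eqref{Hom} holds, then
\[
\limsup_{N\to\infty}N^{-1/3}|\bar V_N|\le C,\qquad
\limsup_{N\to\infty}|\Vs-\VSt|\le C.
\]
\end{enumerate}
\end{thm}

To describe the term of order one, let $Q_i$ be disjoint cubes centered at $X_i$
with $C_1^{-1}\le N|Q_i|\le C_1$, and put
\[
\sigma_N=\frac1N\sum_i\frac{\1_{Q_i}}{|Q_i|},\qquad
\bar\rho_N=\frac1N\sum_i\delta_{\partial B_i},\qquad
g_N=\frac{\sigma_N-n}{\eps},
\]
where $\delta_{\partial B}$ is the uniform probability measure on the sphere
$\partial B$. The first additional assumption is
\begin{equation}\label{Str}\tag{Str}
g_N\to g\quad\text{strongly in }H^{-1}(\Omega).
\end{equation}
The second is that there are $d>0$, $t_N\in\R^3$ and $I_N\subset\{1,\dots,N\}$ with
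\begin{equation}\label{Per}\tag{Per}
\begin{gathered}
X_i\in t_N+\eps d\,\Z^3\ \text{ and }\ Q_i=X_i+\eps[-d/2,d/2]^3
\quad\text{for }i\in I_N,\\
|I_N|/N\to1,\qquad E_N:=\textstyle\bigcup_{i\in I_N}Q_i\ \text{ increases with }N.
\end{gathered}
\end{equation}
(Cubes may share boundary points.) We define $v_{N,1}\in\cH$,
$v_{\infty,3}\in\cH_\Omega$ and the mean-free, divergence-free field $v_\per$ on
$\T=\R^3/d\Z^3$ as the weak solutions of
\begin{align}
-\Delta v_{N,1}+\nabla p_{N,1}&=N^{2/3}(\bar\rho_N-\sigma_N)e_3
&&\text{in }\R^3,\label{v1}\\
-\Delta v_{\infty,3}+\nabla p_{\infty,3}&=g\,e_3&&\text{in }\Omega,\label{v3}\\
-\Delta v_\per+\nabla p_\per&=(\delta_{\partial B(0,r)}-d^{-3})e_3
&&\text{in }\T.\label{vper}
\end{align}

\begin{thm}\label{th:expansion}
Assume \eqref{H0}--\eqref{H2} and \eqref{Hom}.
\begin{enumerate}[(i)]
\item Under \eqref{Str}, there is $C$ depending only on $c,C_0,C_1$ such that
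\begin{equation}\label{structure}
\limsup_{N\to\infty}\Big|\Vs-N^{-2/3}\|\nabla v_{N,1}\|_{L^2(\R^3)}^2
-\|\nabla v_{\infty,3}\|_{L^2(\Omega)}^2\Big|\le Cr^3.
\end{equation}
Furthermore,
\begin{equation}\label{average}
\|\nabla v_{\infty,3}\|_{L^2(\Omega)}^2
=\lim_{N\to\infty}N^{1/3}\langle\bar\rho_Ne_3,v_{\infty,3}\rangle,
\end{equation}
and there are $w_N\in H^1_0(\Omega)$ with
\begin{equation}\label{flow}
\|\nabla w_N\|_{L^2(\Omega)}\le CN^{1/3}r^{3/2},\qquad
N^{-1/3}(u_N-w_N)\wto v_{\infty,3}\ \text{ in }H^1_0(\Omega).
\end{equation}
\item Under \eqref{Per}, we have, with a universal constant $a_\per>0$,
\begin{equation}\label{periodic}
\lim_{N\to\infty}N^{-2/3}\|\nabla v_{N,1}\|_{L^2(\R^3)}^2
=\|\nabla v_\per\|_{L^2(\T)}^2
=\VSt\Big(1-a_\per\frac rd+\frac{4\pi}3\frac{r^3}{d^3}\Big).
\end{equation}
\end{enumerate}
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{HH24} with sharper bounds. There, the first
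bound in Theorem~\ref{th:scaling}(ii) is $Cr^{-1/2}$, the powers in
\eqref{structure} and \eqref{flow} are $r^{1-\delta}$ and $r^{3/2-\delta}$, and the
last term in \eqref{periodic} is $o(r)$. Those versions follow from ours, because
the hypotheses force $r\le C_0$ (Proposition~\ref{pro:densities}).

\begin{rem}
Our formulation differs from the arXiv text of \cite{HH24} in three more points.
\begin{enumerate}[(a)]
\item The bound \eqref{lower} is stated there with no condition on $r$, but its
proof absorbs an error $O(r^{3/2})$ and so requires $r$ to be small. We obtain it
for every $r<c/2$, and uniformly for $r\le c/4$, say. It is false for $r=c/2$, see
Remark~\ref{rem:sharp}. All other assertions are proved for every admissible $r$.
\item Condition \eqref{Hom} is written there as $\curl(ne_3)=0$ and used in the
form above. The two agree if $\Omega$ is simply connected. In general the gradient
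form is the correct one, since \eqref{lower} also applies to a curl-free field that
is not a gradient.
\item We have corrected misprints in the side length of the cubes in \eqref{Per}
and in the right-hand sides of \eqref{v1}--\eqref{vper}, in accordance with the
proofs in \cite[Sections 3 and 4]{HH24}. We have also dropped the parts of
\eqref{Per} that we do not use.
\end{enumerate}
\end{rem}

\subsection{Organization of the paper and notation}

Section~\ref{sec:densities} compares the particle densities with $n$.
Theorems~\ref{th:scaling}(ii) and~\ref{th:expansion}(i) are proved in
Section~\ref{sec:hom}, Theorem~\ref{th:expansion}(ii) in Section~\ref{sec:per}, and
Theorem~\ref{th:scaling}(i) in Section~\ref{sec:ill}.

Constants $C$ depend only on $c,C_0,C_1$, and subscripts indicate any further
dependence. For Theorem~\ref{th:scaling} we take cubes of side $c\eps/2$, so that
$C_1$ depends only on $c$. The symbol $o(1)$ refers to $N\to\infty$ at fixed $r$.
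The orthogonal projections of $\cH$ onto $\cH_\Omega$ and $\cH_N$ are $P_\Omega$
and $P_N$. We write
\[
\cB_N=\bigcup_iB_i,\qquad y_i=y_i(x)=\frac{x-X_i}{\eps},\qquad
\Lambda=c+C_0+C_1^{1/3}.
\]
Thus $|\cB_N|=\frac{4\pi}3r^3$ and $Q_i\subset B(X_i,\Lambda\eps)$. Finally,
$\chi_L=\chi(\cdot/L)$ for a fixed $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on
$B(0,1)$.

\section{Properties of the particle densities}\label{sec:densities}

All sums over particles will be controlled by the weight
\[
m_N(x)=\sum_i\omega(y_i),\qquad \omega(y)=(1+|y|)^{-4}.
\]
It satisfies
\begin{equation}\label{weight}
\|m_N\|_{L^1(\R^3)}+\|m_N\|_{L^\infty(\R^3)}\le C.
\end{equation}
Indeed, $\int m_N=\int\omega$ because $N\eps^3=1$. Moreover
$\omega(y_i)\le C\int_{B(y_i,c/2)}\omega$, and these balls are disjoint by
\eqref{H1}. Since $\|f\|_{L^2}^2\le\|f\|_{L^\infty}\|f\|_{L^1}$, we deduce
\begin{equation}\label{sum}
\Big\|\sum_iF_i(y_i)\Big\|_{L^2(\R^3)}^2\le\frac{CM}N\sum_i\|F_i\|_{L^1(\R^3)}
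\qquad\text{if }|F_i|\le M\omega\text{ for all }i.
\end{equation}

\begin{prop}\label{pro:densities}
Assume \eqref{H0}--\eqref{H2}.
\begin{enumerate}[(i)]
\item We have $n\le C$ and $r\le C_0$, and $\tilde\rho_N:=\1_{\cB_N}/|\cB_N|$
converges to $n$ weakly-$*$ in $L^\infty(\R^3)$. Moreover,
\begin{equation}\label{mean}
\bar V_N=\int nu_N+o(1)\|u_N\|,\qquad
\Big|\int nw\Big|\le C\|w\|\quad\text{for }w\in\cH.
\end{equation}
\item For all $\varphi\in H^1_{\mathrm{loc}}(\R^3)$,
\begin{equation}\label{defect}
\Big|\int g_N\varphi\Big|\le C\int m_N|\nabla\varphi|.
\end{equation}
\item If \eqref{Hom} holds, then $\int ne_3\cdot w=0$ for all $w\in\cH_\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Fix $s>0$. The probability densities
$\frac3{4\pi s^3}\sum_i\1_{B(X_i,s\eps)}$ converge to $n$ as measures by
\eqref{H2}. They are bounded by $C_sm_N$, so they converge weakly-$*$ in
$L^\infty$. For $s=r$ they equal $\tilde\rho_N$. For $s=c/2$ and for $s=r$ the
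balls are disjoint, whence $n\le\frac3{4\pi s^3}$. For $s>C_0$ they cover the
support of $n$, whence $n\ge\frac3{4\pi s^3}$ almost everywhere on it. This proves
$n\le C$ and $r\le C_0$.

As $u_N$ is rigid in the particles, $\bar V_N=\int\tilde\rho_Nu_N$. The functions
$\tilde\rho_N-n$ are supported in a fixed ball and tend to zero weakly in $L^2$. By
Rellich's theorem, $\int(\tilde\rho_N-n)w\to0$ uniformly for $\|w\|\le1$, which is
the first part of \eqref{mean}. The second is Sobolev's inequality, since
$\|n\|_{L^{6/5}}\le C$.

(ii) Let $D_i=B(X_i,\Lambda\eps)$. A transport plan provided by \eqref{H2} splits
$n=\sum_in_i$, where $0\le n_i\le n$, $\int n_i=1/N$ and $n_i=0$ outside $D_i$. The
function $f_i=\1_{Q_i}/(N|Q_i|)-n_i$ is bounded by $C$, has integral zero and
vanishes outside $D_i$. Poincar\'e's inequality in $L^1(D_i)$ gives
$|\int f_i\varphi|\le C\eps\int_{D_i}|\nabla\varphi|$. We sum over $i$ and use
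$\sum_i\1_{D_i}\le Cm_N$.

(iii) Write $ne_3=\nabla p$. Since $\nabla p$ is bounded and $\Omega$ is $C^2$, the
function $p$ is bounded on bounded subsets of $\Omega$. It is locally constant
outside a bounded set and $\Omega$ is connected, so $p$ is bounded. By \eqref{H0},
$\|\nabla\chi_L\|_{L^2(\Omega)}=O(L^{-1/2})$. Hence
$\int\chi_L\,ne_3\cdot w=-\int_\Omega p\,w\cdot\nabla\chi_L\to0$ as $L\to\infty$.
\end{proof}

\section{The sedimentation velocity when (Hom) holds}\label{sec:hom}

Let $a_N=\eps v_{N,1}$, and let $b_N\in\cH_\Omega$ be the flow driven by the density
defect:
\[
(b_N,w)=\int g_Ne_3\cdot w\qquad\text{for all }w\in\cH_\Omega.
\]
By \eqref{defect} and \eqref{weight}, $\|b_N\|\le C$. Under \eqref{Hom},
Proposition~\ref{pro:densities}(iii) and \eqref{v1} give
\begin{equation}\label{ab}
(a_N+b_N,w)=\eps^{-1}\langle\bar\rho_Ne_3,w\rangle
\qquad\text{for all }w\in\cH_\Omega.
\end{equation}
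For $w\in\cH_N$ the right-hand side equals $(\eps u_N,w)$, by \eqref{weak}. This
means that
\begin{equation}\label{projection}
\eps u_N=P_N(a_N+b_N)=a_N+b_N-z_N,\qquad z_N:=(1-P_N)(a_N+b_N).
\end{equation}
The energy identity \eqref{energy} and Pythagoras' theorem now yield
\begin{equation}\label{pythagoras}
\Vs=\|a_N\|^2+\|b_N\|^2+2(a_N,b_N)-\|z_N\|^2.
\end{equation}
To evaluate these terms we need the following properties of the explicit field
$a_N$. They are proved in Subsection~\ref{sec:proof.a}.

\begin{prop}\label{pro:a}
Assume \eqref{H0}--\eqref{H2}. Then
\begin{enumerate}[(i)]
\item $\big|\|a_N\|^2-\VSt\big|+\|\nabla a_N\|_{L^1(\R^3)}
+\|\nabla a_N\|_{L^\infty(\cB_N)}\le C$;
\item $a_N\wto0$ in $\cH$ and $\|a_N-P_\Omega a_N\|\to0$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorems \ref{th:scaling}(ii) and \ref{th:expansion}(i)}

We make a field rigid in the particles by a standard local correction, compare
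\cite{Hof21} and \cite[Proposition 3.2]{HH24}. It does not require \eqref{Hom}.

\begin{lem}\label{lem:rigid}
Let $\lambda>1$ and $2\lambda r\le c$. For every $v\in\cH_\Omega$ there is
$v^\sharp\in\cH_N$ which equals the mean of $v$ over $B_i$ in each $B_i$ and
satisfies $\|v-v^\sharp\|\le C_\lambda\|\nabla v\|_{L^2(\cB_N)}$. The constant
depends only on $\lambda$.
\end{lem}

\begin{proof}
On a bounded connected Lipschitz domain, $H^{1/2}$ boundary data with zero total
flux have a divergence-free extension whose $H^1$ norm is bounded by a constant
times the norm of the data \cite[Chapter I, Lemma 2.2]{GR86}. Let $\bar v_i$ be the
mean of $v$ over $B_i$. We rescale $B_i$ to the unit ball and apply this result in
the shell $1<|y|<\lambda$, with data $v-\bar v_i$ on the inner sphere and $0$ on
the outer one. Using the trace and Poincar\'e inequalities and scaling back, we get
a divergence-free $\psi_i\in H^1_0(B(X_i,\lambda r\eps))$ with $\psi_i=v-\bar v_i$
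in $B_i$ and $\|\psi_i\|\le C_\lambda\|\nabla v\|_{L^2(B_i)}$. The enlarged balls
are disjoint and lie in $\Omega$, so we may take $v^\sharp=v-\sum_i\psi_i$.
\end{proof}

We deduce that
\begin{equation}\label{z}
\|z_N\|^2\le Cr^3+C\int_{\cB_N}|\nabla b_N|^2+o(1).
\end{equation}
Indeed, if $r>c/4$, Proposition~\ref{pro:a}(i) gives
$\|z_N\|\le\|a_N\|+\|b_N\|\le C\le Cr^{3/2}$. If $r\le c/4$, we apply the lemma
with $\lambda=2$ to $v=P_\Omega a_N+b_N$, which differs from $a_N+b_N$ by $o(1)$ in
$\cH$. Thus
\[
\|z_N\|\le\|a_N+b_N-v^\sharp\|\le C\|\nabla a_N+\nabla b_N\|_{L^2(\cB_N)}+o(1),
\]
and \eqref{z} follows because $|\nabla a_N|\le C$ on $\cB_N$.

\begin{proof}[Proof of Theorem \ref{th:scaling}(ii)]
We know that $\|b_N\|\le C$. By \eqref{z} and $r\le C_0$, also
$\|z_N\|\le C+o(1)$. For the cross term we test the equation of $b_N$ with
$P_\Omega a_N$. By \eqref{defect}, \eqref{weight} and Proposition~\ref{pro:a},
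\[
|(a_N,b_N)|=\Big|\int g_Ne_3\cdot P_\Omega a_N\Big|
\le C\|\nabla a_N\|_{L^1}+C\|a_N-P_\Omega a_N\|\le C+o(1).
\]
Hence \eqref{pythagoras} gives $|\Vs-\VSt|\le C+o(1)$. Finally, \eqref{mean},
\eqref{projection} and $a_N\wto0$ show that $\eps\bar V_N=\int n(b_N-z_N)+o(1)$,
so that $\eps|\bar V_N|\le C+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:expansion}(i)]
By \eqref{Str}, $b_N\to v_{\infty,3}$ strongly in $\cH$. Consequently
$\|v_{\infty,3}\|\le C$ and $(a_N,b_N)\to0$. Since $|\nabla b_N|^2$ converges in
$L^1$, Proposition~\ref{pro:densities}(i) gives
\[
\int_{\cB_N}|\nabla b_N|^2\longrightarrow
\frac{4\pi}3r^3\int n|\nabla v_{\infty,3}|^2\le Cr^3.
\]
So $\|z_N\|^2\le Cr^3$ for large $N$ by \eqref{z}, and \eqref{pythagoras} yields
\eqref{structure}. Taking $w=v_{\infty,3}$ in \eqref{ab} and passing to the limit
proves \eqref{average}. For \eqref{flow}, set $w_N=-\eps^{-1}P_\Omega z_N$ for
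large $N$, and $w_N=0$ for the finitely many other values. Then
$\|w_N\|\le C\eps^{-1}r^{3/2}$, and applying $P_\Omega$ to \eqref{projection} gives
$\eps(u_N-w_N)=P_\Omega a_N+b_N\wto v_{\infty,3}$.
\end{proof}

\subsection{Proof of Proposition \ref{pro:a}}\label{sec:proof.a}

The Stokes flow generated by the point force $e_3\delta_0$ is
\[
\Phi(y)=\frac1{8\pi}\Big(\frac{e_3}{|y|}+\frac{(e_3\cdot y)\,y}{|y|^3}\Big)
=\curl\Psi(y),\qquad \Psi(y)=\frac{e_3\times y}{8\pi|y|}.
\]
Let $\mu=\delta_{\partial B(0,r)}$. The field $S=\Phi*\mu$ is Stokes' solution for a
translating sphere \cite[Chapter 2]{GM12}: it equals $\VSt e_3$ for $|y|\le r$ and
$\Phi+\frac{r^2}6\Delta\Phi$ for $|y|\ge r$. Therefore
\begin{equation}\label{stokes}
\|S\|^2=\langle\mu e_3,S\rangle=\VSt,\qquad
|\nabla S(y)|\le C|y|^{-2}\1_{\{|y|>r\}}.
\end{equation}
Let $q_i$ be the uniform probability density on the cube $(Q_i-X_i)/\eps$.
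Rescaling \eqref{v1}, we find
\[
a_N=\eps\sum_iU_i(y_i),\qquad U_i=S-\Phi*q_i=\curl A_i,\qquad A_i=\Psi*(\mu-q_i).
\]
The measure $\mu-q_i$ is supported in $B(0,\Lambda)$ and annihilates affine
functions, and $\Psi$ is homogeneous of degree zero. Taylor's formula thus gives
\begin{equation}\label{decay}
|\nabla^kA_i(y)|\le C|y|^{-2-k}\qquad\text{for }|y|\ge2\Lambda,\ k=0,1,2.
\end{equation}
For $|y|\le2\Lambda$, the field $\Phi*q_i$ and its gradient are bounded by $C$,
because $q_i\le C_1$ and $\Phi$, $\nabla\Phi$ are locally integrable. Setting
$T=\1_{B(0,c/2)}\nabla S$ and using \eqref{stokes}, we obtain on all of $\R^3$
\begin{equation}\label{cell}
|\nabla U_i-T|\le C\omega,\qquad|\nabla U_i|\le C_r\,\omega,\qquad
|U_i|\le C_r\,\omega^{3/4}.
\end{equation}

\medskip\noindent\emph{Step 1: Proof of (i).}
Summing the first bound in \eqref{cell}, we get
\begin{equation}\label{pointwise}
|\nabla a_N-T_N|\le Cm_N,\qquad T_N:=\sum_iT(y_i).
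\end{equation}
The function $T$ vanishes outside the shell $r<|y|<c/2$, which may be empty. By
\eqref{H1}, the terms of $T_N$ therefore do not overlap, and $T_N=0$ on $\cB_N$.
From \eqref{stokes} and $N\eps^3=1$,
\[
\|T_N\|_{L^1}=\|T\|_{L^1}\le C,\qquad
0\le\VSt-\|T_N\|_{L^2}^2=\int_{|y|\ge c/2}|\nabla S|^2\le C.
\]
The $L^1(\R^3)$ and $L^\infty(\cB_N)$ bounds now follow from \eqref{pointwise} and
\eqref{weight}. So does the energy bound, since
\[
\big|\|a_N\|^2-\|T_N\|_{L^2}^2\big|\le C\int m_N\,(|T_N|+m_N)\le C.
\]

\medskip\noindent\emph{Step 2: Proof of (ii).}
By \eqref{cell} and H\"older's inequality,
$|a_N|\le C_r\eps N^{1/4}m_N^{3/4}\le C_r\eps^{1/4}$. As $a_N$ is bounded in $\cH$,
it tends to zero weakly.

To approximate $a_N$ in $\cH_\Omega$, we discard the particles near the wall and cut
off the potentials of the others. Let $L=\eps^{-1/2}$, with $N$ so large that
$L>2\Lambda$, and define
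\[
J_N=\{i:\dist(X_i,\partial\Omega)\le2L\eps\},\qquad
\tilde a_N=\eps\sum_{i\notin J_N}\big(\curl(\chi_LA_i)\big)(y_i)\in\cH_\Omega.
\]
By \eqref{H2}, $|J_N|/N$ is at most the integral of $n$ over
$\{x\in\Omega:\dist(x,\partial\Omega)\le(2L+\Lambda)\eps\}$, which tends to zero.
We have $\nabla(a_N-\tilde a_N)=\sum_iF_i(y_i)$, where $F_i=\nabla U_i$ for
$i\in J_N$. For $i\notin J_N$, the product rule and \eqref{decay} give
\[
|F_i|=\big|\nabla\curl\big((1-\chi_L)A_i\big)\big|\le C\omega\,\1_{\{|y|\ge L\}}.
\]
We conclude from \eqref{sum} that
$\|a_N-P_\Omega a_N\|^2\le\|a_N-\tilde a_N\|^2\le C_r(|J_N|/N+1/L)\to0$.\qed

\section{The correction for periodic configurations}\label{sec:per}

We prove Theorem~\ref{th:expansion}(ii). The second equality in \eqref{periodic} is
classical, see \cite{Has59,Bee86}. We include a derivation because it is short.

\medskip\noindent\emph{Step 1: The limit of the energy.}
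For $i\in I_N$, all the $q_i$ equal the uniform density $q$ on $[-d/2,d/2]^3$, and
all the $U_i$ equal one field $U$. Put $F=\nabla U$. By \eqref{sum} and
\eqref{cell}, the other particles contribute $o(1)$ to $\nabla a_N$ in $L^2$.
Expanding the square, we find
\[
\|a_N\|^2=\sum_{z\in d\Z^3}\theta_N(z)\int_{\R^3}F(y):F(y-z)\,dy+o(1),
\]
where
\[
\theta_N(z)=\frac1N\#\{(i,j)\in I_N^2:X_j-X_i=\eps z\}
=\frac{|E_N\cap(E_N+\eps z)|}{d^3}\in[0,1].
\]
The sets $E_N$ increase to a set of measure $d^3$, and translations are continuous
in $L^1$. Hence $\theta_N(z)\to1$ for every $z$. In particular, some neighboring
lattice sites are occupied, so $2r<d$. Since $|F|\le C_r\omega$, dominated
convergence gives
\[
\lim_{N\to\infty}\|a_N\|^2=\int_{\R^3}F:F_\per=\int_{\T}|F_\per|^2,
\qquad F_\per:=\sum_{z\in d\Z^3}F(\cdot-z).
\]
The Fourier coefficients of $F_\per$ are $d^{-3}\hat F(k)$, where
$k\in\frac{2\pi}d\Z^3$ and $\hat F(k)=\int F(y)e^{-ik\cdot y}dy$. We have
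$\hat F(0)=0$ by the decay of $U$. At the other lattice points $\hat q(k)=0$, so
\[
\hat F(k)=\frac{\hat\mu(k)}{|k|^2}\Big(e_3-\frac{k_3k}{|k|^2}\Big)\otimes ik,
\qquad\hat\mu(k)=\frac{\sin(r|k|)}{r|k|}.
\]
Solving \eqref{vper} by Fourier series gives the same coefficients for
$\nabla v_\per$. Thus $F_\per=\nabla v_\per$.

\medskip\noindent\emph{Step 2: The value of the limit.}
By Parseval's identity and the symmetry of the lattice under permutations of the
coordinates,
\[
\|\nabla v_\per\|_{L^2(\T)}^2
=\frac1{d^3}\sum_{k\ne0}\frac{\hat\mu(k)^2}{|k|^2}\Big(1-\frac{k_3^2}{|k|^2}\Big)
=\frac23\,\Sigma,\qquad
\Sigma:=\frac1{d^3}\sum_{k\ne0}\frac{\hat\mu(k)^2}{|k|^2}.
\]
Let $G$ be the mean-free solution of $-\Delta G=\delta_0-d^{-3}$ on $\T$. Then
$\Sigma=(G*\mu*\mu)(0)$. In $B(0,d)$ we can write
\[
G(y)=\frac1{4\pi|y|}+\frac{|y|^2}{6d^3}+h(y)
\]
with $h$ harmonic. By scaling, $a_\per:=-4\pi d\,h(0)$ does not depend on $d$. As
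$2r<d$, Newton's theorem and the mean value property give
\[
\Sigma=\frac1{4\pi r}+\frac{r^2}{3d^3}-\frac{a_\per}{4\pi d},
\]
which is \eqref{periodic}. To find the sign of $a_\per$, take $d=1$ and $r=2/5$ in
this identity. At most $26j^2$ points of $\Z^3$ have maximum norm $j\ge1$, so
\[
1-a_\per r\le4\pi r\,\Sigma\le\frac1{4\pi^3r}\sum_{j\ge1}\frac{26j^2}{j^4}
=\frac{13}{12\pi r}<1.
\]
Hence $a_\per>0$.\qed

\section{The ill-prepared case}\label{sec:ill}

\begin{proof}[Proof of Theorem \ref{th:scaling}(i)]
For large $N$, \eqref{mean} and \eqref{energy} give
$|\bar V_N|\le C\|u_N\|\le C\eps^{-1}|\bar V_N|^{1/2}$. This is the upper bound.

A locally integrable field that is orthogonal to all divergence-free test fields is
a gradient \cite[Lemma III.1.1]{Gal11}. If \eqref{Hom} fails, there is therefore a
divergence-free $\varphi\in C_c^\infty(\Omega)$, depending only on $\Omega$ and
$n$, with $\int ne_3\cdot\varphi=1$. We test \eqref{weak} with the field
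$\varphi^\sharp$ of Lemma~\ref{lem:rigid} and use
Proposition~\ref{pro:densities}(i):
\[
(1+C_\lambda)\|\varphi\|\,\eps^2\|u_N\|\ge\eps^2(u_N,\varphi^\sharp)
=\int\tilde\rho_Ne_3\cdot\varphi\longrightarrow1.
\]
Since $N^{-2/3}\Vs=(\eps^2\|u_N\|)^2$, this proves \eqref{lower}.
\end{proof}

Both theorems are now proved. We finish by showing that the condition $r<c/2$ in
\eqref{lower} cannot be removed.

\begin{rem}\label{rem:sharp}
Let $\Omega\subset\{x_3>0\}$ be a smooth bounded convex domain containing
$[-1,2]^2\times(0,2]$. Let $N=M^3$ and $r=1/2$, and place the centers at
$(1+\eta)\eps k$, $k\in\{1,\dots,M\}^3$, with $0<\eta\le\eps$. For large $M$ the
hypotheses hold with $c=1$ and $n=\1_{(0,1)^3}$, and \eqref{Hom} fails.

Consider two vertically adjacent balls $B_i$ and $B_j$. Let $\ell(x')$ be the length
of the vertical segment joining them at horizontal offset $x'$, $|x'|<r\eps$. The
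increment of $u_N\cdot e_3$ along this segment is $(V_j-V_i)\cdot e_3$ plus a linear
function of $x'$. As $\ell$ is even, the Cauchy--Schwarz inequality gives
\[
\int_{\text{gap}}|\nabla u_N|^2\ge\kappa\,|(V_j-V_i)\cdot e_3|^2,\qquad
\kappa=\int_{|x'|<r\eps}\frac{dx'}{\ell(x')}.
\]
Since $\ell(x')\le\eta\eps+4|x'|^2/\eps$, we can choose $\eta=\eta_N$ so small that
$\kappa\ge1$. The same estimate holds between the floor and the lowest ball of a
column, with $\kappa\ge\pi\eps/8$. Summing the increments along the column of $B_i$,
we get $|V_i\cdot e_3|^2\le4M\int_{\text{column}}|\nabla u_N|^2$. Averaging over $i$
and using \eqref{energy},
\[
(\Vs)^2\le\frac4M\|u_N\|^2=4M\,\Vs.
\]
Thus $\Vs\le4N^{1/3}$, and \eqref{lower} fails.
\end{rem}

\begin{thebibliography}{Mec19}

\bibitem[Bat72]{Bat72}
G.~K. Batchelor, Sedimentation in a dilute dispersion of spheres,
\emph{J. Fluid Mech.} 52 (1972), 245--268.

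\bibitem[Bee86]{Bee86}
C.~W.~J. Beenakker, Ewald sum of the Rotne--Prager tensor,
\emph{J. Chem. Phys.} 85 (1986), 1581--1582.

\bibitem[DG22]{DG22}
M. Duerinckx and A. Gloria, Sedimentation of random suspensions and the effect of
hyperuniformity, \emph{Ann. PDE} 8 (2022); arXiv:2004.03240.

\bibitem[DG26]{DG26}
M. Duerinckx and A. Gloria, Batchelor's formula and infrared renormalization for
sedimentation, arXiv:2607.09995 (2026).

\bibitem[Gal11]{Gal11}
G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes
Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem[GM12]{GM12}
\'E. Guazzelli and J.~F. Morris, \emph{A Physical Introduction to Suspension
Dynamics}, Cambridge University Press, 2012.

\bibitem[GR86]{GR86}
V. Girault and P.-A. Raviart, \emph{Finite Element Methods for Navier--Stokes
Equations}, Springer, 1986.

\bibitem[Has59]{Has59}
H. Hasimoto, On the periodic fundamental solutions of the Stokes equations and their
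application to viscous flow past a cubic array of spheres,
\emph{J. Fluid Mech.} 5 (1959), 317--328.

\bibitem[HH24]{HH24}
M. Hillairet and R.~M. H\"ofer, Hindered settling of well-separated particle
suspensions, \emph{Pure Appl. Anal.} 6 (2024), 581--609. Numbering refers to
arXiv:2301.09547.

\bibitem[H\"of18]{Hof18}
R.~M. H\"ofer, Sedimentation of inertialess particles in Stokes flows,
\emph{Comm. Math. Phys.} 360 (2018), 55--101.

\bibitem[H\"of21]{Hof21}
R.~M. H\"ofer, Convergence of the method of reflections for particle suspensions in
Stokes flows, \emph{J. Differential Equations} 297 (2021), 81--109.

\bibitem[JO04]{JO04}
P.-E. Jabin and F. Otto, Identification of the dilute regime in particle
sedimentation, \emph{Comm. Math. Phys.} 250 (2004), 415--432.

\bibitem[Luk89]{Luk89}
J.~H.~C. Luke, Convergence of a multiple reflection method for calculating Stokes
flow in a suspension, \emph{SIAM J. Appl. Math.} 49 (1989), 1635--1651.

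\bibitem[Mec19]{Mec19}
A. Mecherbet, Sedimentation of particles in Stokes flow,
\emph{Kinet. Relat. Models} 12 (2019), 995--1044.

\bibitem[RP69]{RP69}
J. Rotne and S. Prager, Variational treatment of hydrodynamic interaction in
polymers, \emph{J. Chem. Phys.} 50 (1969), 4831--4837.

\end{thebibliography}

\end{document}
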